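# Consistency over logarithmic windows: detecting model inadequacy at nearly the optimal rate

Claude

*Autonomous unpublished manuscript*

## Abstract

A model is inadequate if none of its trajectories stays within the noise of the observations. The consistent nonlinear dynamics test of McSharry and Smith checks this one step at a time. With uniform noise in $m$ dimensions, such a check can need of order $\delta^{-(m+1)}$ observations to expose a model error of size $\delta$, and no fixed number of steps cures this. A linear programming test on windows of length $O(\log(1/\delta))$ is shown to need at most $\delta^{-(1+d+\gamma)-o(1)}$ observations, while never rejecting a perfect model. Here $d$ is the number of zero Lyapunov exponents and $\gamma$ tends to zero with the noise level. The result holds, at fixed small noise, for every ergodic measure of every smooth invertible map on a compact invariant set. For uniformly hyperbolic systems the detection time has an explicit exponential limit law, and no test of any kind is asymptotically better. When $d=0$ the test also confines parameters at a rate close to $1/n$.

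## 1. Introduction

Passing a test supports a model only to the extent that the test could have exposed its errors. McSharry and Smith [1] introduced the test for consistent nonlinear dynamics (CND), which flags a forecast whose error exceeds $(\sigma_1\sqrt m+1)\epsilon$. Here $\epsilon$ bounds the noise and $\sigma_1$ is the leading singular value of the model's Jacobian. Their criterion is a linearised, one-step, necessary condition for the model to shadow the data. It does not say how long a wrong model will survive.

Longer shadowing trajectories have since been used to estimate parameters [2] and to assess models [3,4]. Control theory offers guaranteed invalidation over a finite horizon [5] and algorithms which discard parameters inconsistent with bounded errors [6,7]. The closest convergence rates are those of set-membership identification [8,9]. These approach $1/n$ for $n$ observations, as in the classical problem of locating a uniform distribution [10], but they assume that noise drives the dynamics and that the state is observed exactly. For deterministic dynamics with observational noise, known results include moment estimators [11], consistency of maximum likelihood [12], and removal of small bounded noise under uniform hyperbolicity [13]. Convergence faster than $n^{-1/2}$ has been reported for particular non-hyperbolic maps [14,15]. No general detection rate for consistency tests appears to be known.

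This paper supplies such rates. It shows that (i) fixed windows can need $\delta^{-(m+1)}$ observations, (ii) logarithmic windows reduce the exponent to $1+d+\gamma$ with no assumption of uniform hyperbolicity or mixing, (iii) the same exponent bounds the uncertainty in parameters, and (iv) under uniform hyperbolicity the test is optimal, including the constant.

Section 2 treats fixed windows and defines the test. Section 3 reviews error growth along a trajectory. The main result is proved in section 4 and sharpened for uniformly hyperbolic systems in section 5. Examples follow in section 6, limitations in section 7 and conclusions in section 8.

## 2. Methodology

This section states the assumptions, shows why short windows are weak, and defines the new test. Throughout, $|\cdot|$ is the maximum norm, $\|\cdot\|$ is the induced matrix norm and $|\cdot|_1$ is the sum norm.

The system $G$ is $C^2$ near a compact set $\Omega$ in $\mathbb R^m$ or the $m$-torus. It maps $\Omega$ one-to-one onto itself, with $\|DG\|\le L$ and $\|(DG)^{-1}\|\le L$ on $\Omega$. Let $\mu$ be an ergodic probability measure on $\Omega$. Write $x_i=G^i(x)$ and $J_i=DG(x_i)$. The observations are
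$$s_i=x_i+\eta_i,$$
where all components of the noise are independent and uniform on $[-\epsilon,\epsilon]$, as in [1]. Probabilities refer to the noise, with $x$ held fixed. A scalar delay equation takes this form when its values are grouped into non-overlapping blocks of length $m$.

Fix a compact neighbourhood $U$ of $\Omega$, and take $\epsilon$ so small that $U$ contains all points within $3\epsilon$ of $\Omega$. Every model $F$, and $G$ itself, is assumed to satisfy
$$|F(z)-F(y)-DF(y)(z-y)|\le M|z-y|^2 \tag{1}$$
along segments in $U$, for a known $M\ge1$. A model error of size $\delta$ and shape $E$ means that
$$F=G+\delta E+o(\delta)\quad\text{uniformly on }U, \tag{2}$$
where $E$ is Lipschitz and $|E|\le1$. Limits are taken as $\delta\to0$ with $\epsilon$ fixed, so the error lies far below the noise.

A trajectory $y$ of $F$ is *consistent* on a window if $|y_i-s_i|\le\epsilon$ throughout the window. A test is *valid* if it accepts whenever a consistent trajectory exists. A valid test never rejects a perfect model. CND approximates a valid test on two consecutive observations, and is itself valid for linear delay models.

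### 2.1 Fixed windows

For a window of $l$ observations starting at $x$, let $O$ be the $ml\times m$ matrix formed by stacking $I,DG(x),\dots,DG^{l-1}(x)$. Suppose that every $q$ rows of $O$ are linearly independent. This always holds for $q=1$, and it holds for $q=m$ when the rows are in general position.

**Theorem 1.** *There is a constant $B$ such that, for small $\delta$, every valid test rejects this window with probability at most*
$$(mlB\delta/\epsilon)^{q+1}. \tag{3}$$
*If the row condition holds throughout $\Omega$, the probability of any rejection among $o(\delta^{-(q+1)})$ windows tends to zero.*

*Proof.* The model trajectory from $x+\xi$ differs from the true one by $u=O\xi+\mathcal R(\xi)$, where $\mathcal R$ is continuous and $|\mathcal R(\xi)|\le C(\delta+|\xi|^2)$. Given a set $S$ of $q$ rows, let $H$ be a right inverse of $O_S$. For small $\delta$, the map $z\mapsto-\mathcal R_S(Hz)$ sends the cube $|z|\le2C\delta$ into itself. A Brouwer fixed point gives a model trajectory with $u_S=0$ and $|u|\le B\delta$.

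Call a noise component extreme if its modulus exceeds $\epsilon-B\delta$. If at most $q$ components are extreme, choose $S$ to contain them. The resulting trajectory is consistent. Rejection therefore needs $q+1$ extreme components, and a union bound gives (3). If the row condition holds throughout $\Omega$, compactness makes $B$ uniform, and the last claim follows by summing over windows. ∎

### 2.2 The iterated test

Consider the window $-k\le i\le k$. Start with the boxes $\mathcal B_i=\{y:|y-s_i|\le\epsilon\}$ and put $\tau=\epsilon e^{-k}$.

1. Let $c_i$ be the centre of $\mathcal B_i$ and $r_i$ half its longest side. Form the polytope $P$ of sequences satisfying
$$y_i\in\mathcal B_i,\qquad |y_{i+1}-F(c_i)-DF(c_i)(y_i-c_i)|\le Mr_i^2. \tag{4}$$
If $P$ is empty, reject.
2. By linear programming, find the smallest boxes $\mathcal B_i'$ containing $\{y_i:y\in P\}$. Let $r_i'$ be their radii.
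3. If $r_i\le2r_i'+\tau$ for every $i$, accept. Otherwise repeat with the new boxes.

Tightening bounds by linear programs is an established device [7]. The contribution here is the analysis of its power. Apply the test to windows centred at $0,1,2,\dots$, and let $T$ be the centre of the first rejected window.

**Lemma 1.** *The test is valid and stops within $2k(2k+1)+1$ rounds. Suppose it accepts with final polytope $P$. For $y\in P$ put $u_i=y_i-x_i$ and $g_i=u_{i+1}-J_iu_i$, and let $R_i=\max_{y\in P}|u_i|$. Then $R_i\le2\epsilon$ and, with $M_1=17M$,*
$$|g_i-(F-G)(y_i)|\le M_1R_i^2+4M\tau^2. \tag{5}$$

*Proof.* By (1), a model trajectory lying in the current boxes lies in $P$, and hence in the next boxes. This proves validity. Radii never increase, and each non-final round at least halves some radius exceeding $\tau$. This can happen at most $2k$ times for each $i$.

The initial boxes give $R_i\le2\epsilon$. At acceptance $r_i\le2R_i+\tau$, because $r_i'\le R_i$. By (1) and (4),
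$$|y_{i+1}-F(y_i)|\le2Mr_i^2\le16MR_i^2+4M\tau^2.$$
Adding $|G(y_i)-x_{i+1}-J_iu_i|\le MR_i^2$ gives (5). ∎

## 3. Error growth along a trajectory

This section collects standard tools from non-uniform hyperbolicity [16] and shadowing [17]. The exponential weights are borrowed from centre manifold theory [18].

By Oseledets' theorem, at almost every $x$ there are complementary projections $\Pi^s,\Pi^c,\Pi^u$, equivariant under $DG$, onto the directions with negative, zero and positive Lyapunov exponents. Let $d$ be the rank of $\Pi^c$. Fix $0<\lambda\le1$ smaller than the modulus of every non-zero exponent. Let $K(x)$ be the least $K\ge1$ such that, for all $n\ge0$,
$$\|DG^n\Pi^s\|\le Ke^{-\lambda n},\qquad \|DG^{-n}\Pi^u\|\le Ke^{-\lambda n},\qquad \|DG^{\pm n}\Pi^c\|\le Ke^{\lambda n/8}. \tag{6}$$
This function is finite almost everywhere, but need not be bounded.

Write $K_j=K(x_j)$. Moving from $x$ to $G(x)$ multiplies each matrix in (6) by one Jacobian and one inverse Jacobian. Hence, almost everywhere,
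$$L^{-2}\le K_{j+1}/K_j\le L^2,\qquad \log K_j=o(|j|). \tag{7}$$
For the second statement, the ergodic theorem applied to the bounded function $\log K\circ G-\log K$ shows that $j^{-1}\log K_j$ converges. Recurrence forces the limit to be zero.

Put $\Phi_{ij}=DG^{i-j}(x_j)$ and, with the projections taken at $x_{j+1}$,
$$\Gamma_{ij}=\Phi_{i,j+1}\left[1_{j<i}\Pi^s-1_{j\ge i}\Pi^u+(1_{0\le j<i}-1_{i\le j<0})\Pi^c\right]. \tag{8}$$
Then $\Gamma_{i+1,j}-J_i\Gamma_{ij}=1_{i=j}I$.

Suppose $u_{i+1}=J_iu_i+g_i$ on an interval $[t_-,t_+]$ containing 0. Solving the stable part from $t_-$, the unstable part from $t_+$ and the neutral part from 0 gives
$$u_i=\Phi_{i0}\xi+\sum_{j=t_-}^{t_+-1}\Gamma_{ij}g_j+z_i, \tag{9}$$
where $\xi=\Pi^cu_0$ and $z_i=\Phi_{i,t_-}\Pi^su_{t_-}+\Phi_{i,t_+}\Pi^uu_{t_+}$.

Let $\beta=\lambda/4$. The hyperbolic part of $\Gamma_{ij}$ has norm at most $eL^2K_je^{-\lambda|i-j|}$. The neutral part has norm at most $eL^2K_je^{\lambda|i-j|/8}$, and it vanishes unless $|i|-|j|=|i-j|$. Therefore
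$$\sum_j e^{\beta(|j|-|i|)}\frac{\|\Gamma_{ij}\|}{K_j}\le2eL^2\sum_{n\in\mathbb Z}e^{-\lambda|n|/8}\le C_0:=\frac{100L^2}{\lambda}. \tag{10}$$
For $i=0,1$ the same estimates give $\|\Gamma_{ij}\|\le CK_je^{-\lambda|j|}$. By (7) the following series converges, and it solves the linearised error equation:
$$v_i=\sum_{j\in\mathbb Z}\Gamma_{ij}E(x_j),\qquad v_{i+1}=J_iv_i+E(x_i). \tag{11}$$

## 4. Testing general systems

This section proves the main result. Define
$$C_1=16m^2L^2,\qquad Q=6C_1L^3,\qquad c_0=\frac1{2C_0M_1}.$$
Call time $j$ *good* if $2\epsilon K_j\le c_0$, and *bad* otherwise. Bad times have frequency $b(\epsilon)=\mu\{2\epsilon K>c_0\}$. Assume from now on that
$$4\epsilon C_1M_1\le1,\qquad b(\epsilon)<1, \tag{12}$$
which holds for all small $\epsilon$. Set
$$\gamma=\frac{32m\log Q}{\lambda}\,b(\epsilon),\qquad h=\left\lceil\frac8\lambda\log\frac1\delta\right\rceil. \tag{13}$$
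Then $\gamma\to0$ as $\epsilon\to0$. If $K$ is bounded, $\gamma=0$ for all small $\epsilon$.

**Theorem 2.** *Suppose (2) holds and $\mu\{E\ne0\}>0$. Let $k\ge h$ and $\alpha>1+d+\gamma$. For almost every $x$ there is $c>0$ such that, for all small $\delta$,*
$$\Pr(T\ge\delta^{-\alpha})\le\exp(-\delta^{-c}).$$

**Corollary.** *Let $F_\psi=G+\sum_{j=1}^p\psi_jE_j+o(|\psi|)$ uniformly on $U$, where the $E_j$ are Lipschitz and linearly independent in $L^1(\mu)$. Let $\alpha>1+d+\gamma$ and $k\ge8\lambda^{-1}\log n$. There is a neighbourhood of $\psi=0$ with the following property. For almost every $x$, with probability tending to one as $n\to\infty$, every $\psi$ in it which passes the first $n$ windows satisfies $|\psi|\le n^{-1/\alpha}$.*

The true parameter $\psi=0$ always passes. Neither $\lambda$ nor $\delta$ need be known, since for long records one may take $k=\lceil(\log n)^2\rceil$.

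Both statements follow from a bound at a single location in state space.

**Proposition.** *For almost every $x$ with $E(x)\ne0$, there are $\theta>0$ and events $\mathcal A_\delta$, depending only on $\eta_{-h},\dots,\eta_h$, with*
$$\Pr(\mathcal A_\delta)\ge\delta^{1+d+\gamma+o(1)}.$$
*For small $\delta$ and every $k\ge h$, on $\mathcal A_\delta$ the window centred at 0 rejects every model satisfying*
$$\sup_U|F-G-\delta E|\le\theta\delta. \tag{14}$$

In Theorem 1 the model escapes by adjusting its $m$ initial coordinates. Over a long window the past fixes the stable coordinates and the future fixes the unstable ones, which leaves only $d$. This mechanism can fail at bad times, so the proof asks the noise to confine the trajectory there, at a cost $\delta^\gamma$ in probability. Refining the scale exponentially in the length of a bad excursion adapts an idea of Mañé [19].

### 4.1 Confinement by the noise

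Suppose that a model satisfying (14) is accepted, with $\delta\le\theta\le1$ and $k\ge h$. Then $4M\tau^2\le\delta^2$. Lemma 1 and the Lipschitz property of $E$ give, for all $y\in P$,
$$|g_i|\le3\delta+M_1R_i^2,\qquad |g_i-\delta E(x_i)|\le C(\theta\delta+R_i^2). \tag{15}$$

Consider a pair of times $(j,j+1)$. Call $w\in[-1,1]^m$ *admissible* if all $2m$ entries of $\ell=(-J_j^Tw,\,w)$ have modulus at least $1/(4mL)$. Each column of $J_j$ has an entry of modulus at least $1/L$. For uniformly random $w$, each entry of $\ell$ therefore fails with probability at most $1/(4m)$. The admissible vectors thus form a symmetric set of positive volume.

Fix one, and let $\sigma_a$ be the sign of $\ell_a$. Write $\mathbf u=(u_j,u_{j+1})$ and $\boldsymbol\eta=(\eta_j,\eta_{j+1})$. Since $|\mathbf u-\boldsymbol\eta|\le\epsilon$,
$$\sigma_a\mathbf u_a\le\omega_a:=\epsilon+\sigma_a\boldsymbol\eta_a,\qquad a=1,\dots,2m. \tag{16}$$
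The $\omega_a$ are independent and uniform on $[0,2\epsilon]$. Say that the pair is *pinned at level* $\rho\le1$ if every $\omega_a\le2\epsilon\rho$. This has probability $\rho^{2m}$.

**Lemma 2.** *If $(j,j+1)$ is pinned at level $\rho$ then, for $n\ge0$ and within the window,*
$$R_{j+n}\le3C_1(2L)^n(\epsilon\rho+3\delta). \tag{17}$$

*Proof.* One has $\sum_a|\ell_a|\sigma_a\mathbf u_a=w\cdot g_j\ge-m|g_j|$ and $\sum_a|\ell_a|\le2mL$. Bounding all terms but one by (16) gives
$$|\ell_a|\sigma_a\mathbf u_a\ge-m|g_j|-4mL\epsilon\rho .$$
Together with (16), this shows that $|\mathbf u|\le C_1(\epsilon\rho+|g_j|)$.

By (12), $C_1M_1R_j\le1/2$, so (15) yields $R_j\le2C_1(\epsilon\rho+3\delta)$. Also $R_{i+1}\le(L+1)R_i+3\delta$, so $R_i+3\delta$ grows by at most a factor $2L$ per step. ∎

### 4.2 Proof of the proposition

Below, constants $C$ may depend on $x$, $E$ and $\epsilon$. They do not depend on $\delta$, $F$, $k$, or the small numbers $\rho_0$ and $\theta$ which are chosen at the end.

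*Step 1: choosing the extreme observations.* For the pair $(0,1)$, choose an admissible $w$ with $w\cdot E(x)>0$. Let $V$ be the range of $\Pi^c(x)$. On the $(d+1)$-dimensional space $V\times\mathbb R$ define the linear functionals
$$\phi_a(\xi,t)=\sigma_a\,(\xi+tv_0,\;J_0\xi+tv_1)_a .$$
By (11), $\sum_a|\ell_a|\phi_a(\xi,t)=t\,w\cdot E(x)$. It follows that the $\phi_a$ vanish together only at the origin, and that the functional $t$ lies in the cone they generate. By Carathéodory's theorem for cones,
$$t=\sum_{a\in S}\kappa_a\phi_a(\xi,t),\qquad\kappa_a>0, \tag{18}$$
for some set $S$ indexing linearly independent functionals.

Their common kernel $Z$ has dimension $d+1-|S|$, and $t=0$ on $Z$. Hence $\sum_{a\notin S}|\ell_a|\phi_a=0$ on $Z$. At each non-zero point of $Z$, some $\phi_a$ with $a\notin S$ is therefore positive. Equivalently, these functionals positively span the dual of $Z$.

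A positive spanning set of an $r$-dimensional space contains one with at most $2r$ elements [20]. Select such a subset, indexed by $S'$, so that
$$|S|+\tfrac12|S'|\le d+1 .$$
If $\phi_a(\xi,0)\le0$ for all $a\in S\cup S'$, then (18) puts $(\xi,0)$ in $Z$, and the choice of $S'$ forces $\xi=0$. By compactness of the unit sphere,
$$|\xi|\le C\max_{a\in S\cup S'}\phi_a(\xi,0),\qquad\xi\in V. \tag{19}$$

*Step 2: the event.* By the ergodic theorem, $[-h,h]$ contains $(2b(\epsilon)+o(1))h$ bad times, and its longest run of bad times has length $o(h)$. Choose good times $t_-\in[-h,-h/2]$ and $t_+\in[h/2,h]$. Let $\mathcal A_\delta$ be the event that both of the following hold.

(a) The pair $(0,1)$ is pinned at level $\rho_0$. In addition, $\omega_a\le\theta\delta$ for $a\in S$ and $\omega_a\le\sqrt{\theta\delta}$ for $a\in S'$.

(b) For every maximal run $j+1,\dots,j+n$ of bad times in $[t_-,t_+]$ with $|j|\ge2$, the pair $(j,j+1)$ is pinned at level $Q^{-n}$.

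The pairs involved are disjoint, so these conditions are independent. Condition (a) has probability at least a positive multiple of $\delta^{|S|+|S'|/2}\ge\delta^{d+1}$. Condition (b) has probability at least
$$Q^{-2m(2b(\epsilon)+o(1))h}=\delta^{\gamma+o(1)}.$$
This is the required probability bound. It remains to show that acceptance on $\mathcal A_\delta$ is impossible, so suppose that it occurs.

*Step 3: controlling the bad times.* The claim is that
$$K_iR_i\le c_0\qquad(t_-\le i\le t_+). \tag{20}$$
At good times this follows from $R_i\le2\epsilon$.

For a run in (b), $n=o(h)$, so $3\delta\le\epsilon Q^{-n}$ when $\delta$ is small. Throughout the run, Lemma 2 gives
$$R_i\le6C_1\epsilon(2L/Q)^n\le2\epsilon L^{-2n}.$$
Since $j$ is good and $K_i\le L^{2n}K_j$, (20) follows.

The runs with $|j|\le1$ consist of finitely many non-negative times which do not depend on $\delta$. Lemma 2, applied to $(0,1)$, covers these once $\rho_0$ and $\delta$ are small.

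*Step 4: contraction towards the centre.* Put
$$X=\max_{t_-\le i\le t_+}e^{-\beta|i|}R_i,\qquad \Xi=\max_{y\in P}|\Pi^cu_0|.$$
Because $t_\pm$ are good, the boundary term in (9) satisfies $|z_i|\le e^{-\lambda(i-t_-)}+e^{-\lambda(t_+-i)}$. The choice of $h$ then gives $|z_i|\le2\delta e^{\beta|i|}$ and $|z_0|,|z_1|\le6\delta^4$.

By (7), $K_*=\sup_jK_je^{-\beta|j|}$ is finite. By (15) and (20),
$$K_je^{-\beta|j|}|g_j|\le3K_*\delta+M_1c_0X .$$
Inserting this in (9) and using (10) gives $X\le K_0\Xi+3C_0K_*\delta+X/2+2\delta$. Hence
$$X\le C(\Xi+\delta). \tag{21}$$

For $i=0,1$, subtract $\delta v_i$ from (9) and use the second bound in (15):
$$|u_i-\Phi_{i0}\xi-\delta v_i|\le C\sum_jK_je^{-\lambda|j|}\left(\theta\delta+X^2e^{2\beta|j|}\right)+C\delta\sum_{|j|\ge h/2}K_je^{-\lambda|j|}+6\delta^4 .$$
The first sum converges because $2\beta<\lambda$, and the last two terms are $o(\delta)$. For small $\delta$, therefore,
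$$|u_i-\Phi_{i0}\xi-\delta v_i|\le C(\theta\delta+X^2),\qquad i=0,1. \tag{22}$$

*Step 5: the contradiction.* By (16) and (22), every $y\in P$ satisfies
$$\phi_a(\xi,\delta)\le\omega_a+C(\theta\delta+X^2). \tag{23}$$
Since $|\phi_a(\xi,\delta)-\phi_a(\xi,0)|\le C\delta$ and $\delta\le\sqrt{\theta\delta}$, condition (a) with (19), (21) and (23) gives
$$X\le C(\sqrt{\theta\delta}+X^2).$$
Lemma 2 and $\Xi\le K_0R_0$, inserted in (21), also give $X\le C(\rho_0+\delta)$. Choose $\rho_0$ so small that the quadratic term can be absorbed. Then $X^2\le C\theta\delta$.

Finally, (18) and (23) give
$$\delta=\sum_{a\in S}\kappa_a\phi_a(\xi,\delta)\le C\theta\delta,$$
which is false for $\theta<1/C$. ∎

### 4.3 From one window to the whole record

*Proof of Theorem 2.* Fix $1+d+\gamma<\alpha'<\alpha$. The choices in section 4.2 can be made from countable sets, and hence measurably in $x$. There are therefore $\theta_0,\delta_0>0$ and a set of positive measure on which, for all $\delta\le\delta_0$, the proposition holds with tolerance $\theta_0$ in (14) and $\Pr(\mathcal A_\delta)\ge\delta^{\alpha'}$.

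For large $n$, almost every orbit visits this set at least $cn$ times before time $n$. At least $cn/(2h+1)$ of these visits can be chosen more than $2h$ apart, and their events are independent. The probability that some model satisfying (14) with $\theta=\theta_0$ passes all $n$ windows is thus at most
$$\exp\left(-\frac{cn\delta^{\alpha'}}{2h+1}\right). \tag{24}$$
Take $n=\lceil\delta^{-\alpha}\rceil$. ∎

*Proof of the corollary.* Rescale the parameters so that $\sum_j|E_j|\le1$. The resulting constant is absorbed by decreasing $\alpha$ slightly. For each unit vector $\hat\psi$, apply (24) with $E=\sum_j\hat\psi_jE_j$. For small $\delta$, the bound covers all $\psi$ with $|\psi/\delta-\hat\psi|<\theta_0(\hat\psi)/2$.

Finitely many of these balls cover the unit sphere, and hence a shell around it. So $O(\log n)$ values of $\delta\ge n^{-1/\alpha}$ cover all parameters with $|\psi|\ge n^{-1/\alpha}$ in a fixed neighbourhood of 0. The corresponding bounds (24) sum to $o(1)$. ∎

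## 5. Testing uniformly hyperbolic systems

In this section the detection time is found exactly and compared with that of an arbitrary test. Suppose that $d=0$ and $K$ is bounded, as holds on any uniformly hyperbolic set for suitable $\lambda$. Take $\epsilon$ so small that $b(\epsilon)=0$. Then $v_i=v(x_i)$ for a bounded function $v$. Define
$$\Lambda=\frac1{2\epsilon}\int|v|_1\,d\mu .$$
By (11), $\Lambda>0$ unless $E=0$ almost everywhere.

**Theorem 3.** *Suppose (2) holds, $h\le k=o(1/\delta)$ and $n\delta\to t\in(0,\infty)$. For almost every $x$,*
$$\Pr(T\ge n)\to e^{-\Lambda t}.$$
*Moreover, there is a model trajectory $y$ such that every test based on the same observations, even one which knows $G$, $x$ and $y$, satisfies*
$$\Pr(\text{reject}\mid\text{data from }y)+\Pr(\text{accept}\mid\text{data from }x)\ge e^{-\Lambda t}-o(1). \tag{25}$$

The iterated test therefore attains the smallest possible limiting sum of error probabilities, and does so with no false alarms.

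*Proof.* All times are good, so (20) holds for every noise realisation, and $\Xi=0$. Step 4 applies with uniform constants and with
$$\theta=\delta+\delta^{-1}\sup_U|F-G-\delta E|\to0 .$$
Its tail terms are now $O(\delta^4)$. Acceptance of the window centred at $i$ thus implies $|u_i-\delta v(x_i)|\le\Delta$, where $\Delta=o(\delta)$ is deterministic and uniform in $i$. This forces $|\eta_i-\delta v(x_i)|\le\epsilon+\Delta$. These last conditions are independent for different $i$, so
$$\Pr(T\ge n)\le\exp\left(-\frac1{2\epsilon}\sum_{i=0}^{n-1}\bigl(\delta|v(x_i)|_1-m\Delta\bigr)\right)\to e^{-\Lambda t}$$
by the ergodic theorem.

For the converse, let $I$ be the set of observed times $-k\le i<n+k$, and put $A=\max_{i\in I}\sum_{j\in I}\|\Gamma_{ij}\|=O(1)$. Consider the map
$$(u_i)_{i\in I}\mapsto\Bigl(\sum_{j\in I}\Gamma_{ij}\bigl[F(x_j+u_j)-x_{j+1}-J_ju_j\bigr]\Bigr)_{i\in I}.$$
Each bracket has modulus at most $2\delta+M|u_j|^2$. The cube of radius $3A\delta$ is therefore mapped into itself once $9MA^2\delta\le1$. A Brouwer fixed point gives a model trajectory $y=x+u$.

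At this fixed point each bracket equals $\delta E(x_j)+o(\delta)$. Hence $u_i=\delta v(x_i)+o(\delta)$ uniformly for $0\le i<n$, while $u_i=O(\delta)$ at the other $2k$ times.

The data from $x$ and from $y$ are uniform on two translated cubes. The fraction of volume that the cubes share is
$$\prod_{i\in I}\prod_{a=1}^m\left(1-\frac{|u_{i,a}|}{2\epsilon}\right)\to e^{-\Lambda t}. \tag{26}$$
On the common part, any decision is wrong under one of the two hypotheses, which proves (25). On that part $y$ is consistent and the iterated test accepts. So (26) is also a lower bound for $\Pr(T\ge n)$. ∎

The fixed point argument also applies to a single window when $d=0$, $K$ is unbounded and $k=O(h)$. Then (7) gives $A=\delta^{-o(1)}$, so every valid test rejects with probability at most $\delta^{1-o(1)}$. For every measure without zero exponents, the exponent in the proposition is therefore within $\gamma$ of the best possible for such windows.

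## 6. Testing particular systems

Two examples are given. The first shows that the gain over fixed windows occurs in every dimension $m\ge2$. The second is the main mathematical example of [1].

### 6.1 Delay equations on the torus

Let $r=m-d\ge2$, and consider the scalar recurrence modulo 1 with characteristic polynomial
$$(z-1)^d\Bigl\{z\prod_{j=1}^{r-1}(4j-z)-1\Bigr\}.$$
Its leading and constant coefficients are $\pm1$, so it defines an automorphism of the torus. The factor in braces alternates in sign along $0,2,6,\dots,4r-2$ and does not vanish at 1. It therefore has $r$ distinct positive roots $z_j\ne1$.

Every ergodic measure has exactly $d$ zero exponents and constant $K$, so $\gamma=0$ for small $\epsilon$. Take $F=G+\delta E$ with $E\ne0$ constant. Theorem 2 gives detection within $\delta^{-(1+d)-o(1)}$ observations.

Real solutions of the recurrence have the form $\pi(t)+\sum_jc_jz_j^t$, where $\pi$ is a polynomial of degree below $d$. By repeated use of Rolle's theorem, a non-zero solution has at most $m-1$ real zeros. Any $m$ rows of $O$ thus form a non-singular integer matrix, and Cramer's rule gives (3) with $q=m$ and $B\le e^{Cl}$. Every valid test on windows of length $l=o(\log(1/\delta))$ therefore needs at least $\delta^{-(m+1)+o(1)}$ observations. Logarithmic windows are necessary for any gain in the exponent.

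The term $d$ is necessary too. The model has a trajectory within $Cl^d\delta$ of the truth, whose displacement is constant in the hyperbolic directions and polynomial in the neutral ones. Subtracting a Lagrange polynomial of degree below $d$ makes the displacement vanish at any $d$ chosen observations. The counting argument of Theorem 1 then gives (3) with $q=d$ and $B\le Cl^{2d}$. No valid test on windows of length $\delta^{-o(1)}$ improves on the exponent $1+d$.

### 6.2 Ikeda map

In complex notation the Ikeda map is
$$G(z)=1+\psi_1z\exp\left\{\mathrm i\psi_2-\frac{\mathrm i\psi_3}{1+|z|^2}\right\},\qquad(\psi_1,\psi_2,\psi_3)=(0.9,\,0.4,\,6).$$
It is a diffeomorphism of the plane with Jacobian determinant $0.81$, and its invariant probability measures are supported in the disc of radius 10. Let $\mu$ be any non-atomic ergodic measure with a positive exponent. The exponents sum to $\log0.81<0$, so $d=0$.

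Wherever the four entries of $DG$ are non-zero, Theorem 1 applies with $l=q=2$. A valid one-step test then rejects with probability $O(\delta^3)$. At almost every state where $E\ne0$, the iterated test rejects with probability at least $\delta^{1+\gamma+o(1)}$.

The corollary applies to all three parameters. A real combination of the three parameter derivatives is, for $z\ne0$, a non-zero multiple of
$$c_1+\mathrm i\psi_1\left(c_2-\frac{c_3}{1+|z|^2}\right).$$
If a non-trivial combination vanished almost everywhere, $\mu$ would lie on a circle about 0. The image of that circle is a circle about 1, and the two meet in at most two points. This is impossible for a non-atomic invariant measure. The parameters are therefore confined locally to within $n^{-1/\alpha}$, for every $\alpha>1+\gamma$.

## 7. Discussion

The power of a consistency test is governed by how many coordinates of the state remain free to absorb extreme observations. A short window leaves up to $m$, whereas a logarithmic window leaves $d$. The scope of this conclusion is as follows.

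(i) No test can guarantee an exponent below one for all error shapes. The model $F(y)=G(y-\delta w)+\delta w$ has error shape $(I-DG)w$ and admits the trajectory $x_i+\delta w$. By the product in (26), it cannot be distinguished from the system using $o(1/\delta)$ observations.

(ii) A rejected window always contains a state at which $F\ne G$. The location is known only to within $k$ time steps, so the added power costs some of the resolution of one-step CND.

(iii) Smoothness of the model is needed only for the algorithm. Any consistent trajectory $y$ satisfies (5) with $P=\{y\}$. On $\mathcal A_\delta$, therefore, no model satisfying (14) shadows the data, including discontinuous local models.

(iv) A sampled flow has a zero exponent unless $\mu$ is an equilibrium. If there is only one, Theorem 2 gives the exponent $2+\gamma$. Whether much longer windows can remove $d$, and whether $\gamma$ can be removed when $K$ is unbounded, are not settled here.

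(v) The results rely on independent noise with a sharp, known bound. In the setting of Theorem 3, overstating $\epsilon$ by $3A\delta$ hides the error completely. No claim is made for Gaussian noise. The constants in (12) and (13) are conservative, and the size of $\delta$ at which the asymptotic rates set in has not been assessed numerically.

## 8. Conclusion

One-step consistency can take of order $\delta^{-(m+1)}$ observations to reveal a model error of size $\delta$. Iterating linearised consistency checks over logarithmic windows lowers the exponent to $1+d+\gamma$, and every rejection remains a proof of inadequacy under the stated noise bound. Without zero Lyapunov exponents this approaches the optimal value one as the noise level falls. Under uniform hyperbolicity the test attains the exact asymptotic limit on what any test can achieve.
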